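# The sharp twisting threshold for strange attractors near a Bykov attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues proved that unfoldings of a Bykov attractor have "large" strange attractors when the twisting number $K$ exceeds an unspecified large constant. We find the exact threshold $K_c$ for strange attractors. Below $K_c$ the attractor is a torus. For every $K>K_c$ outside an explicit closed null set, strange attractors with SRB measures occur with positive density at the bifurcation. Under a generic condition, large strange attractors occur for an open set of twisting numbers whose infimum is $K_c$. They need not occur for every $K>K_c$.

## 1. Introduction

### Setting

We use the setting (P1)–(P8) of [R1]. A family of vector fields on $\mathbb S^3$ has, at $\lambda=0$, an attracting network between two saddle-foci. For $\lambda>0$ the two-dimensional connection is pulled apart. All we use is the form of the return map $\mathcal L_2\circ\mathcal L_1\circ\Psi_\lambda$ given in [R1, §6]:

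$$\Psi_\lambda(x,y)=(x+\xi+\lambda\Phi_1(x,y),\ y+\lambda\Phi_2(x,y)),$$

$$\mathcal L_1(x,y)=\big(y^{\delta_1}+S_1,\ x-\tfrac{\omega_1}{E_1}\ln y+S_2\big),\qquad \mathcal L_2(r,\varphi)=\big(\varphi-\tfrac{\omega_2}{E_2}\ln r+R_1,\ r^{\delta_2}+R_2\big).$$

Here $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$, $\delta_i>1$, the $\Phi_i$ are $C^3$, and $\Phi_2>0$. For some $\kappa>0$, the remainders satisfy $|\partial_x^k\partial_y^l\partial_\lambda^mS_i|\le Cy^{\delta_1+\kappa-l}$ up to order three, and likewise for $R_i$. Put

$$\delta=\delta_1\delta_2,\qquad K=\frac{\omega_1}{E_1}+\delta_1\frac{\omega_2}{E_2},\qquad \Phi=\Phi_2(\cdot,0),\qquad\psi=\ln\Phi .$$

The constant $K$ is the *twisting number*. We assume that $\psi$ is not constant.

Let $\eta=\frac12\min\Phi$. Embed $A=\mathbb T\times[-1,1]$ in the cross-section by $(x,y)\mapsto(x,\lambda\eta y)$. Let $F_\lambda:A\to A$ be the return map in these coordinates, and let $\Omega=\bigcap_nF_\lambda^n(A)$. In the original coordinates successive heights satisfy $0<y'\le2(y+C\lambda)^\delta$. So every orbit in the small cross-section of [R1] enters $A$.

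An *SRB measure* is an invariant probability with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

We say that $F$ has a **strange attractor** if $F^N(\overline U)\subset U$ for some $N\ge1$ and some nonempty open set $U$, and Lebesgue almost every point of $U$ has a positive exponent and is generic for an ergodic SRB measure.

We say that $F$ has a **large strange attractor** if:

1. $F$ has a unique SRB measure $\mu$, and Lebesgue almost every point of $A$ is $\mu$-generic and has a positive exponent;
2. $\mu$ is Bernoulli, with exponential decay of correlations and a central limit theorem for Hölder observables;
3. $\mu$-almost every unstable manifold is unbounded in the universal cover, and $\operatorname{supp}\mu$ separates the boundary circles of $A$.

A property is *prevalent* if it holds on a set $E$ of parameters $\lambda$ with $\liminf_{t\to0}|E\cap(0,t)|/t>0$. For fixed $\Phi$ and $\delta$, let $\mathcal K$ be the set of $K$ such that large strange attractors are prevalent in every family with data $(\Phi,\delta,K)$.

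### Previous results

Theorem B of [R1] gives property 1, for a prevalent set of parameters, when $\psi$ is Morse and $K$ is sufficiently large. It rests on the theory of Wang and Young [WY1, WY2] and follows Wang and Ott [WO]. Large $K$ is used twice: to find a Misiurewicz parameter, and to prove uniqueness of the SRB measure. The later papers [RC, R3] treat other configurations and again rely on strong angular expansion.

For a related two-parameter model, [R2] obtains tori, horseshoes and Hénon-like attractors. For critical saddle-node cycles, Díaz, Rocha and Viana [DRV] proved prevalence of Hénon-like attractors, and found global attractors in open classes of families. I know of no earlier result that gives large strange attractors arbitrarily close to the breakdown of the torus.

### The result

Define
$$K_c=\frac1{\max\psi'}.$$
We use the following generic hypothesis.

**(H)** $\Phi$ is $C^6$, and $\psi'$ attains its maximum at a single point $c\in\mathbb T$, with $\psi'''(c)<0$.

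**Main Theorem.**

**(a)** If $K<K_c$, then for all small $\lambda$ the set $\Omega$ is a Lipschitz circle and $F_\lambda$ has no SRB measure.

**(b)** If $K>K_c$ and $1/K$ is a regular value of $\psi'$, then strange attractors are prevalent.

**(c)** Under (H), the set $\mathcal K$ contains an open interval inside $(K_c,K_c+\varepsilon)$ for every $\varepsilon>0$. In particular $\inf\mathcal K=K_c$.

**(d)** If $\psi$ is Morse, then $\mathcal K$ contains all sufficiently large $K$.

**(e)** There are analytic $\Phi$, satisfying (H) and with $\psi$ Morse, for which $\mathcal K\cap[1.5K_c,1.9K_c]=\emptyset$. For these $K$, the map $F_\lambda$ has a sink for every small $\lambda$.

Parts (b), (c) and (e) are new. Part (a) is a form of the classical annulus principle (see also [WY2]) and is included for sharpness. Part (d) recovers Theorem B of [R1] and adds a proof of the winding property 3.

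By Sard's theorem, the values of $K$ excluded in (b) form a closed null set. This set is finite if $\Phi$ is analytic or $\psi'$ is Morse.

**Example.** Let $\Phi=1+\beta\sin x$ with $0<\beta<1$. Then $\psi''=-\beta(\beta+\sin x)/\Phi^2$. So (H) holds,
$$K_c=\frac{\sqrt{1-\beta^2}}{\beta},$$
and (b) applies to every $K>K_c$.

The proof replaces both uses of large $K$. We find Misiurewicz parameters using the upper and lower monotone maps of rotation theory [B, ALM]. The orbits we select have positive derivative, so transversality is automatic. We then prove uniqueness and winding by an entropy argument that needs no large expansion rate. The overall scheme of (b) is modelled on [NPT, DRV].

## 2. Tools

### Rank-one sequences

Let $X$ be a circle or a compact interval, let $M=X\times[-1,1]$, and let $a$ range over a compact interval. A *rank-one sequence* is a sequence of $C^3$ families of embeddings $T_{a,n}:M\to\operatorname{int}M$ such that:

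- $T_{a,n}(x,y)\to(f_a(x,y),0)$ in the $C^3$ norm in $(x,y,a)$;
- the ratios $|\det DT_{a,n}(z)|/|\det DT_{a,n}(z')|$ are uniformly bounded;
- $\partial_yf_a(x,0)\ne0$ at the critical points of $h_a=f_a(\cdot,0)$.

Let $C$ be the critical set of $h=h_{a^*}$, and let $C_\sigma$ be its $\sigma$-neighbourhood. In the interval case assume $h(X)\subset\operatorname{int}X$. We call $a^*$ *admissible* if the following hold.

**(A1)** $C\neq\emptyset$, all critical points are nondegenerate, and $\inf_{j\ge1}\operatorname{dist}(h^j(C),C)>0$.

**(A2)** There are $\sigma_0,b_0,\gamma>0$ such that, for every $\sigma<\sigma_0$, if $x,\dots,h^{j-1}(x)\notin C_\sigma$, then $|(h^j)'(x)|\ge b_0\sigma e^{\gamma j}$. The factor $\sigma$ can be omitted if also $h^j(x)\in C_{\sigma_0}$.

**(A3)** Each critical value and its continuation as a point of fixed itinerary have different $a$-derivatives at $a^*$.

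A *lap* is a maximal interval of monotonicity.

**Theorem W (Wang–Young).** *Let $a^*$ be admissible. There is $\chi>0$ such that, for every small $\sigma>0$ and every neighbourhood $I$ of $a^*$, there are sets $\Delta_n\subset I$ with $\liminf|\Delta_n|>0$ for which every $T=T_{a,n}$, $a\in\Delta_n$, has the following properties.*

*(W1) $T$ has finitely many ergodic SRB measures. Lebesgue almost every point lies on the stable manifold of a typical point of one of them, and has upper Lyapunov exponent at least $\chi$.*

*(W2) A mixing SRB measure has exponential decay of correlations and satisfies the central limit theorem for Hölder observables.*

*(W3) Suppose $X$ is a circle and no lap of $h$ is mapped onto $X$. Then the attractor has a partition $\mathcal P$ into $\#C$ sets that is a two-sided generator for every invariant measure. Outside $C_\sigma\times[-1,1]$ it agrees with the partition by laps.*

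These are Theorems 1–4, 6 and 8 of [WY1], in the arXiv numbering. Our $\chi$ is their $c/3$. Our $\sigma$ is their $\delta$, a small constant chosen after $c$. The exceptional set in their coding theorem is the orbit of a critical set that never returns to itself, so it is null for every invariant measure.

The hypotheses are in the form of [WY2], also used in [R1], where (A2) replaces negative Schwarzian derivative. The measure estimate of [WY1, §6] is uniform in the dissipation. As in [WO], this uniformity is what turns positive measure into positive lower density.

**Lemma 1.** *Put $\lambda(a,n)=\exp((\xi-a-2\pi n)/K)$. Then $T_{a,n}=F_{\lambda(a,n)}$, for large $n$, is a rank-one sequence with*
$$f_a(x,y)=x+a-K\ln(\Phi(x)+\eta y),\qquad h_a(x)=x+a-K\psi(x).$$

*Proof.* Replace each radial variable by its logarithm $u$. Since $\partial_u=y\partial_y$, the remainder bounds say that $\mathcal L_i$ becomes
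$$(\theta,u)\mapsto(\theta-\omega_iu/E_i,\ \delta_iu)+O(e^{\kappa u})$$
in $C^3$, including derivatives in $\ln\lambda$. On $A$, the map $\Psi_\lambda$ becomes $(x+\xi,\ \ln\lambda+\ln(\Phi+\eta y))+o(1)$ in $C^3$. Composing gives
$$F_\lambda=\big(f_a+o(1),\ \eta^{-1}\lambda^{\delta-1}(\Phi+\eta y)^\delta e^{o(1)}\big),$$
with errors tending to zero in $C^3$. It also gives
$$\det DF_\lambda=\delta\lambda^{\delta-1}(\Phi+\eta y)^{\delta-1}(1+o(1)).$$
Finally, return maps are injective and $\partial_yf_a<0$. ∎

The numbers $\lambda(0,n)$ form a geometric sequence and $|\partial_a\lambda|=\lambda/K$. So a property is prevalent whenever it holds for $a\in\Delta_n$, where the $\Delta_n$ lie in a fixed compact interval and $\liminf|\Delta_n|>0$.

From now on we rescale the circle to have length one, replacing $\psi(x)$ by $\psi(2\pi x)/2\pi$. This changes neither $K$ nor $K_c$. We identify circle maps with their lifts.

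### One-dimensional facts

**(F1)** A $C^3$ map whose critical points are nondegenerate has no wandering intervals, and its periodic orbits of large period are hyperbolic repelling [MMS]. If all its periodic orbits are hyperbolic repelling, then every nondegenerate interval has an iterate containing a critical point in its interior [MS, §II.3].

**(F2)** If a $C^3$ map satisfies (A1) and all its periodic orbits are hyperbolic repelling, then it satisfies (A2) [MS, §III.6].

**(F3)** For a continuous lift $h$ of degree one, put
$$h^+(x)=\max_{y\le x}h(y),\qquad h^-(x)=\min_{y\ge x}h(y).$$
These maps are nondecreasing. Their rotation numbers $\rho^-\le\rho^+$ depend continuously and monotonically on $h$, and $|(h^\pm)^j(x)-x-j\rho^\pm|\le1$. Each rational in $[\rho^-,\rho^+]$ is the rotation number of a periodic orbit of $h$ [ALM, §3.7].

**(F4)** Let $g$ be a $C^6$ circle homeomorphism with irrational rotation number and a single critical point $c$, with $g'''(c)>0$. Then $g$ is minimal (Yoccoz). Let $q_n$ be its closest return times, and let $I_n$ be the short closed arc between $c$ and $g^{q_n}(c)$. For large $n$, the maps $g^{q_{n+1}}|I_n$ and $g^{q_n}|I_{n+1}$ have negative Schwarzian derivative away from $c$. This is due to de Faria and de Melo; see [EFG, Theorem 2.1 and Lemma 4.1].

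We also use a sign computation. Let $P_a$ be a hyperbolic repelling point of period $q$ for $h_a=h_0+a$, with $h_a'>0$ along its orbit. The chain rule gives $\partial_ah_a^q\ge1$ at $P_a$. Hence
$$\frac{dP_a}{da}=-\frac{\partial_ah_a^q}{(h_a^q)'-1}<0. \tag{1}$$

### Facts from Pesin theory

Let $\mu$ be an ergodic SRB measure of an area-contracting $C^2$ surface embedding. We use the following standard facts [BP, L, LY].

- The entropy of $\mu$ equals its positive exponent, and its generic points have positive area.
- Its conditional densities on unstable leaves are positive.
- Measurable sets saturated by unstable leaves belong to the Pinsker algebra [LY, Theorem B].
- If $\mu$ is ergodic for every iterate, it is Bernoulli [L].
- On a small piece of a Pesin block, stable holonomies between uniformly transverse curves have uniformly bounded Jacobians.

## 3. Proofs of (a) and (e)

Let $b=b(\lambda)\to0$ bound the $C^1$ norm of the second component of $F_\lambda$. Then $\Omega\subset\{|y|\le b\}$.

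**Part (a).** Here $h_a'>0$. Let $(p,q)$ be the difference of two points of the lifted strip $|y|\le b$, and let $(p',q')$ be the difference of their images. There are constants $m,M>0$ such that, for small $\lambda$,
$$|p'|\ge m|p|-M|q|,\qquad |q'|\le b(|p|+|q|).$$
Put $\ell=m/2M$. For small $b$ the cone $|q|\le\ell|p|$ is forward invariant, and outside it $|q'|\le|q|/2$.

If the difference of two points of the lift of $\Omega$ lay outside the cone, the vertical distance between their preimages would grow without bound. So $\Omega$ lies in a Lipschitz graph. It projects onto the circle, because each $F_\lambda^n(A)$ does. Thus $F_\lambda|\Omega$ is a circle homeomorphism. It has zero entropy, so there is no SRB measure. ∎

**Part (e).** Choose an analytic Morse function $\psi$ satisfying (H), with $\psi'>0.9\max\psi'$ on a closed arc $J$ of length $3/4$. This is possible because $\psi'$ may be very negative on the remaining quarter.

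For $K\in[1.5K_c,1.9K_c]$ we have $1.35\le K\psi'\le1.9$ on $J$. So $h_a-\mathrm{id}$ varies by more than one on $J$. For every $a$ there is therefore a fixed point $x_a\in J$ with $|h_a'(x_a)|\le0.9$.

In a norm $|p|+C|q|$ with $C$ large, the map $(f_a,0)$ is a uniform contraction on a ball of fixed radius about $(x_a,0)$. For small $\lambda$, the map $F_\lambda$ also contracts this ball into itself. So it has a sink, and property 1 fails. ∎

## 4. A criterion for large strange attractors

Call a lift $h$ of degree one *spreading* if $|h^j(J)|\to\infty$ for every nondegenerate interval $J\subset\mathbb R$.

**Proposition 2.** *Suppose $a^*$ is admissible for a rank-one sequence on the annulus, and $h=h_{a^*}$ has degree one and is spreading. Then there are sets $\Delta_n$, with $\liminf|\Delta_n|>0$, such that $T_{a,n}$ has a large strange attractor for all $a\in\Delta_n$.*

We need two lemmas. The first is a version of the long stable leaves of Benedicks and Carleson [BC].

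**Lemma 3.** *For each $M\ge2$, the following holds for all small $b$. Let $T:A\to A$ have first and second derivatives bounded by $M$, and second component of $C^1$ norm at most $b$. Suppose a unit vector $v$ satisfies $\|DT^j(z)v\|\ge1$ for all $j\ge0$. Then some arc joining $\{y<-b\}$ to $\{y>b\}$ consists of points whose orbits approach that of $T(z)$ exponentially.*

*Proof.* Let $z_j=T^{j+1}(z)$, and let $v_j$ be the unit vector along $DT^{j+1}(z)v$. In the orthonormal frames $(v_j,v_j^\perp)$ centred at $z_j$, the map is
$$p_{j+1}=\alpha_jp_j+\beta_jq_j+P_j,\qquad q_{j+1}=(d_j/\alpha_j)q_j+Q_j .$$
Here $|\beta_j|\le M$ and $|d_j|\le Mb$, and $P_j,Q_j$ are quadratic remainders in $(p_j,q_j)$. The products $A_j=\alpha_0\cdots\alpha_{j-1}$ lie in $[M^{-1},M^j]$. Any solution of
$$q_j=\frac{d_0\cdots d_{j-1}}{A_j}\,t+\sum_{k<j}d_{k+1}\cdots d_{j-1}\frac{A_{k+1}}{A_j}Q_k,\qquad p_j=-\sum_{k\ge j}\frac{A_j}{A_{k+1}}(\beta_kq_k+P_k)$$
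is an orbit with $q_0=t$.

For a sequence $w=(p_j,q_j)_{j\ge0}$, put $\|w\|=\sup_j M^{2j}|w_j|$. Define an operator by evaluating $P_k,Q_k$ on $w$, computing a new $q$ from the first formula, and then a new $p$ from the second formula using the new $q$.

The remainders are at most $CM^{-4k}\|w\|^2$, where $C$ depends only on $M$. If $b\le M^{-5}$, the new sequence satisfies
$$|q_j|\le C(|t|+\|w\|^2)M^{-3j},\qquad |p_j|\le C(|t|+\|w\|^2)M^{-2j}.$$
The same estimates give Lipschitz constant at most $C\varrho$ on the ball $\|w\|\le\varrho$.

So there are small $\varrho,t_0>0$, depending only on $M$, such that for $|t|\le t_0$ the operator has a unique fixed point in that ball, continuous in $t$. The vertical component of $v_0$ is at most $b$. Hence the initial point of this orbit has height $\pm t+O(b)$. Take $b\ll t_0$. ∎

**Lemma 4.** *Let $\mu$ be an ergodic SRB measure of an area-contracting $C^2$ embedding $T$. If $Z$ has zero one-dimensional Hausdorff measure, then $W^s(z)\cap Z=\emptyset$ for $\mu$-almost every $z$.*

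*Proof.* We may enlarge $Z$ to a forward invariant Borel set of zero length. By recurrence, it then suffices to consider local stable manifolds through a small piece of a Pesin block. In a chart these are uniformly Lipschitz graphs over the vertical direction.

The leaves that meet a disc of radius $\varepsilon$ cut the horizontal line through its centre within distance $C\varepsilon$ of that centre. By the bound on holonomies, they cut a given local unstable leaf in a set of length at most $C'\varepsilon$.

Cover $Z$ by discs whose radii have arbitrarily small sum. It follows that the stable leaves meeting $Z$ cut each local unstable leaf in a null set. The SRB property finishes the proof. ∎

We will also use the following inequality, for a lift $H$ of degree one and an interval with $|J|\ge1$:
$$|H(J)|\ge|J|-2+\operatorname{osc}(H-\mathrm{id}). \tag{2}$$
It holds because $H-\mathrm{id}$ attains its maximum within distance one of the right end of $J$, and its minimum within distance one of the left end.

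### Proof of Proposition 2

**Step 0: a finite cover.** Lift the sequence to a finite cover of the annulus in which no lap is mapped onto the circle. The hypotheses are preserved, and (W3) now applies.

It suffices to prove the conclusion on this cover. The projected measure is then SRB and has a basin of full area, so it is the only SRB measure. Properties 2 and 3 pass to the quotient.

**Step 1: constants.** Let $r=\#C$ and choose $N$ with $(\ln r)/N<\chi$. By (A1), choose $\sigma$ so small that $W=\overline{C_{2\sigma}}$ satisfies $h^j(W)\cap W=\emptyset$ for $1\le j\le N$.

By spreading and compactness, there is $L$ with $|h^L(J)|\ge5$ whenever $|J|\ge\sigma$. In particular $\operatorname{osc}(h^L-\mathrm{id})\ge4$. With (2), this gives $|h^L(J)|\ge|J|+2$ whenever $|J|\ge\sigma$.

The *width* of a curve is the length of the horizontal projection of its lift. Apply Theorem W with $I$ small and $n$ large, and let $T=T_{a,n}$ with $a\in\Delta_n$. The attractor $\Omega$ lies in a thin strip $|y|\le b$, where the first $\max(N,L)$ iterates of $T$ are close to those of $h$. Therefore:

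(i) every invariant probability gives $W\times[-1,1]$ mass at most $1/N$;

(ii) $T^L$ increases by at least one the width of any arc in $\Omega$ of width at least $\sigma$.

**Step 2: unstable leaves have infinite width.** Let $\mu$ be an ergodic SRB measure. Its generic points have positive area. By subadditivity, their upper exponents are at most the positive exponent of $\mu$. So (W1) gives $h_\mu(T)\ge\chi$.

Let $w(z)$ be the width of $W^u(z)\subset\Omega$. Suppose that $w\le\sigma$ almost everywhere. For $1\le i\le r$, let $Q_i$ be the set of points whose entire unstable leaf lies over the $i$th lap and outside $C_\sigma\times[-1,1]$. Let $Q_0$ be the remaining set. Up to a null set, $Q_0\subset W\times[-1,1]$.

The partition $\mathcal Q=\{Q_0,\dots,Q_r\}$ is saturated by unstable leaves, so $h_\mu(T,\mathcal Q)=0$. Each $Q_i$ with $i\geq1$ lies in one element of the generator $\mathcal P$. By (i),
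$$h_\mu(T)\le h_\mu(T,\mathcal Q)+H_\mu(\mathcal P\mid\mathcal Q)\le\mu(Q_0)\ln r<\chi .$$
This is a contradiction.

Thus $\{w>\sigma\}$ has positive measure. On this set $w(T^{Lj}z)\ge w(z)+j$, by (ii). Poincaré recurrence forces $w=\infty$ almost everywhere on it. The set $\{w=\infty\}$ is invariant, so it has full measure.

**Step 3: uniqueness and mixing.** We use crossings of invariant manifolds, in the spirit of [RRTU]. Fix an ergodic SRB measure $\mu'$. The Birkhoff sums of $\ln\|DT|E^u\|$ tend to $+\infty$ almost everywhere. At a time when they attain their minimum, the hypothesis of Lemma 3 holds. So there is a set $G$ of positive $\mu'$-measure whose points have stable manifolds containing an arc across the strip $|y|\le b$.

Fix $k\ge1$ and a $T^k$-ergodic component $\nu'$ of $\mu'$ with $\nu'(G)>0$. Let $\nu$ be any $T^k$-ergodic component of any ergodic SRB measure. A $\nu$-typical unstable leaf has infinite width, and its points are $\nu$-generic for $T^k$ outside a set $Z$ of zero length.

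By Lemma 4, some $\nu'$-generic point of $G$ has stable manifold disjoint from $Z$. Its stable arc crosses the strip, so it meets the unstable leaf. The intersection point is generic for both measures. Hence $\nu=\nu'$.

It follows that there is exactly one SRB measure $\mu$, and that it is ergodic for every iterate. So it is Bernoulli, and (W1) and (W2) give properties 1 and 2.

Typical unstable leaves lie in $\operatorname{supp}\mu$. If an arc joined the boundary circles and avoided the support, its lifts would bound the widths of these leaves. This contradicts Step 2, and proves property 3. ∎

## 5. Proof of (b)

### A nondegenerate rotation interval

The next lemma is of a classical type (compare [NPT, B]). We use it for both (b) and (c).

**Lemma 5.** *Let $h$ be a non-monotone $C^3$ lift of degree one with nondegenerate critical points. If $\rho^+$ is irrational, then $\rho^-<\rho^+$.*

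*Proof.* Suppose $\rho^-=\rho^+=\rho$. Let $\phi$ be the continuous nondecreasing semiconjugacy of degree one with $\phi\circ h^+=\phi+\rho$.

Let $m$ be an $h^-$-invariant probability, and let $Y$ be the lift of its support. The function $\phi\circ h^--\phi$ is at most $\rho$ and has integral $\rho$. So $\phi\circ h^-=\phi+\rho$ on $Y$. Since $\rho$ is irrational, it follows that $\phi(Y)=\mathbb R$.

Suppose $u<v$ and $\phi(h(u))>\phi(h(v))$. Choose $x\in Y$ with $\phi(x)+\rho$ strictly between these values. Then $h^+(x)<h(u)$, so $x<u$. Also $h^-(x)>h(v)$, so $x>v$. This is impossible.

Thus $\phi\circ h$ is nondecreasing, and so it equals $\phi\circ h^+=\phi+\rho$. In particular $h$ has no periodic points. An interval on which $h^+$ is constant is collapsed by $\phi$, so its $h$-iterates are pairwise disjoint on the circle. This contradicts (F1). ∎

Now fix $K$ as in (b). Then $h_0$ is not monotone and its critical points are nondegenerate.

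### A transverse critical connection

**Lemma 6.** *There are a parameter $a_0$, a critical point $c$, and a hyperbolic repelling periodic point $P_a$, defined for $a$ near $a_0$, with the following properties.*

1. *A map $G_a=h_a^n-k$, with $k\in\mathbb Z$, fixes $P_a$ and satisfies $G_a'\ge\Lambda>1$ on an open interval $V\ni P_a$.*
2. *Some $u\in V$ and $l\ge1$ satisfy $h_{a_0}^l(u)\equiv c \pmod 1$ and $(h_{a_0}^l)'(u)\ne0$.*
3. *For some $j\ge0$ there is a $C^3$ function $y(a)$ with $h_a^j(y(a))=P_a$, $(h_a^j)'(y(a))>0$, $y'(a)<0$ and $y(a_0)=h_{a_0}(c)$.*

*Proof.* Let $a_1$ be the largest parameter at which $\rho^+(a)$ takes a given irrational value. Then $\rho^+$ is nonconstant on every neighbourhood of $a_1$. Write $h=h_{a_1}$.

*The periodic point.* By Lemma 5 and (F3), $h$ has periodic points $\beta,\alpha$ with rotation numbers $\tau^-<\tau^+$. Write $\beta_i,\alpha_i$ for their iterates. Translate $\alpha$ by an integer so that $\beta_i<\alpha_i$ for all $i\ge0$. Define
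$$\zeta_i(y)=\max\{x\in[\beta_i,\alpha_i]:h(x)\le y\},\qquad y\in[\beta_{i+1},\alpha_{i+1}].$$
This is a strictly increasing, right-continuous right inverse of $h$. Moreover $h'(\zeta_i(y))\ge0$ for $y<\alpha_{i+1}$.

Choose a large prime $n$ and an integer $k$, not divisible by $n$, with $k/n\ne\tau^+$, $\beta_n<\beta+k$ and $\alpha+k<\alpha_n$. The map
$$\zeta(x)=\zeta_0\circ\dots\circ\zeta_{n-1}(x+k)$$
sends $[\beta,\alpha]$ into $[\beta,\alpha)$. By right-continuity, $\zeta^m(\alpha)$ decreases to a fixed point $P$ of $\zeta$.

On the circle, $P$ has least period $n$. By (F1) it is hyperbolic repelling, so $h'>0$ along its orbit. Take a small interval $V\ni P$ on which $h^n$ is uniformly expanding. It contains points with the two rotation numbers $k/n$ and $\tau^+$. Hence $|h^l(V)|>2$ for some $l$.

These properties persist on an open interval $I\ni a_1$. On $I$ we have $dP_a/da<0$, by (1).

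*The critical point.* Put $g(y)=\min\{x:h_0(x)\ge y\}$. This is a right inverse of both $h_0$ and $h_0^+$. Away from the critical values of $h_0$, it is $C^3$ with $g'>0$. Define
$$y_0(a)=P_a,\qquad y_{i+1}(a)=g(y_i(a)-a).$$
Then $(h_a^+)^i(y_i(a))=P_a$, so $|y_i(a)-P_a+i\rho^+(a)|\le1$. The oscillation of $y_i$ on $I$ therefore tends to infinity.

Suppose $y_i(a)-a$ were never a critical value, for any $i$ and any $a\in I$. Then each of these functions would be continuous. It would have oscillation at most one, because the critical values are invariant under integer translations. This is a contradiction.

Take the least $j$ for which $y_j(a_0)-a_0=h_0(c)$ for some $a_0\in I$ and some critical point $c$. By induction, $y_0,\dots,y_j$ are $C^3$ with negative derivatives. So $y=y_j$ satisfies item 3.

Finally, since $|h_{a_0}^l(V)|>2$, the map $h_{a_0}^l$ crosses an integer translate of $c$ at some $u\in V$. Every critical point of this iterate is a local extremum, because every critical point of $h_{a_0}$ is. So $u$ is not critical, which proves item 2. ∎

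### Rescaling

We use the usual rescaling near a homoclinic tangency [PT], in dimension one.

Let $\kappa_a$ be the inverse branch from item 2, taking a neighbourhood of $c$ into $V$. Let $\iota_a$ be the inverse branch of $h_a^j$ taking $P_a$ to $y(a)$. For large $m$, put
$$\Gamma_m(x,a)=\iota_a\circ G_a^{-m}\circ\kappa_a(x),\qquad w_m(a)=\Gamma_m(c,a).$$
Since $G_a^{-1}$ is a uniform contraction, $w_m\to y$ in $C^1$.

The points $G_a^{-i}\kappa_a(x)$ have bounded $a$-derivatives, and their first two $x$-derivatives are $O(\Lambda^{-i})$. Expanding $\ln|\partial_x\Gamma_m|$ by the chain rule therefore gives
$$|\partial_x\Gamma_m|\le C\Lambda^{-m},\qquad |\partial_x^2\Gamma_m|+|\partial_x^3\Gamma_m|\le C|\partial_x\Gamma_m|,\qquad|\partial_a\partial_x\Gamma_m|\le Cm|\partial_x\Gamma_m|. \tag{3}$$

Since $D=1-y'(a_0)>0$, there are parameters $\hat a_m\to a_0$ with $h_{\hat a_m}(c)=w_m(\hat a_m)$. Put $\theta=\partial_x\Gamma_m(c,\hat a_m)$ and $B=h_0''(c)/2$, and substitute
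$$x=c+\frac\theta BX,\qquad \tilde x=c+\frac\theta B\tilde X,\qquad a=\hat a_m+\frac{\theta^2}{BD}s .$$
By Taylor's formula and (3),
$$\frac B{\theta^2}\big(h_a(x)-w_m(a)\big)\to X^2+s,\qquad\frac B{\theta^2}\big(\Gamma_m(\tilde x,a)-w_m(a)\big)\to\tilde X .$$
On compact sets, the convergence is $C^3$ in the space variable and $C^1$ jointly with $s$.

The equation $h_a(x)=\Gamma_m(\tilde x,a)$ implies $h_a^N(x)\equiv\tilde x$, where $N=1+j+mn+l$. So the rescaled maps $h_a^N$ converge to $Q_s(X)=X^2+s$ in the same sense.

Let $p_-<p_+$ be the fixed points of $Q_s$, and let $z=Q_s^2(0)$. Then
$$(z+p_-)(z+p_+)=s(s^3+2s^2+2s+2).$$
The cubic has a simple root $s^*\approx-1.544$. At $s^*$, the point $z$ crosses the preimage $-p_-$ of the repelling fixed point $p_-\approx-0.839$ with nonzero relative speed. Also, $Q_{s^*}$ maps $[-1.6,1.6]$ into its interior.

Fix $m$ large. The rescaled family has the same transverse critical relation at a nearby parameter, corresponding to some $a^*$. It is unimodal with negative Schwarzian derivative on the invariant interval continuing $[-p_+,p_+]$, whose boundary fixed point is repelling. By Singer's theorem [MS, §II.6], all its periodic orbits are hyperbolic repelling. So (A1)–(A3) hold for $h_a^N$ on the interval $J=\{|X|\le1.6\}$.

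Now take $\varepsilon>0$ small and $a$ near $a^*$. Restrict the $N$th iterates of the maps in Lemma 1 to $J\times[-\varepsilon,\varepsilon]$. They converge in $C^3$ to
$$\big(h_a^{N-1}(f_a(x,y)),\,0\big),$$
and eventually map the rectangle into its interior. Their determinant ratios are bounded because $N$ is fixed. At $(c,0)$ the $y$-derivative of the limit is $(h_a^{N-1})'(h_a(c))\,\partial_yf_a(c,0)\ne0$.

So these iterates form a rank-one sequence for which $a^*$ is admissible. Apply (W1), and average the resulting SRB measures over $N$ iterates. This proves (b). ∎

## 6. Proofs of (c) and (d)

Assume (H), and write $h_{a,K}(x)=x+a-K\psi(x)$. At $K=K_c$ this is a homeomorphism with one cubic critical point $c$.

For $K$ slightly larger there are exactly two critical points, both nondegenerate: a maximum $c^+$ and a minimum $c^-$. Define $d^\pm$ by
$$d^-<c^+<c^-<d^+,\qquad h(d^\pm)=h(c^\pm).$$
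These four points do not depend on $a$. They depend continuously on $K$ and tend to $c$ as $K\downarrow K_c$. The map $h^+$ is $h$ flattened on $[c^+,d^+]$, and $h^-$ is $h$ flattened on $[d^-,c^-]$.

### Excluding attracting cycles

The maps $h_{a,K}$ need not have negative Schwarzian derivative $Sh$, so Singer's theorem does not apply directly.

**Lemma 7.** *Suppose $g=h_{a_0,K_c}$ has irrational rotation number. Let $(a,K)$ be close enough to $(a_0,K_c)$, with $K>K_c$. If both critical points of $h=h_{a,K}$ are eventually periodic but not periodic, then every periodic orbit of $h$ is hyperbolic repelling.*

*Proof.* Put $k=g'''(c)>0$ and $e=-h'(c)\ge0$. We have $h''(c)=0$, and $0.9k\le h'''\le1.1k$ near $(c,K_c)$. At $x=c+t$ this gives
$$-e\le h'\le-e+0.55kt^2,\qquad |h''|\ge0.9k|t|.$$
Hence $h'h'''-\frac32(h'')^2\le-0.6k(e+kt^2)$. At regular points,
$$Sh(c+t)\le-\frac{0.6k}{e+kt^2}. \tag{4}$$

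Fix a large $n$ in (F4). Near its closed domain, each of the two branches $g^{q_{n+1}}|I_n$ and $g^{q_n}|I_{n+1}$ is $g$ followed by a diffeomorphism. Use (4) and the Schwarzian chain rule near $c$, and continuity elsewhere. We obtain $\varepsilon>0$ such that, for all nearby $h$, the corresponding iterates have negative Schwarzian derivative at regular points of the $2\varepsilon$-neighbourhoods of $I_n$ and $I_{n+1}$.

Extend $I_n$ and $I_{n+1}$ by $\varepsilon$ at their outer endpoints, and call the union $U$. The branches of $g$ send both original outer endpoints to $g^{q_n+q_{n+1}}(c)$, an interior point of $I_n\cup I_{n+1}$. So for small $\varepsilon$ they map $U$ into $I_n\cup I_{n+1}\subset\operatorname{int}U$. The branches of a nearby $h$ therefore map $U$ into itself.

By minimality of $g$ and compactness, we may also assume that:

- every orbit of $h$ enters $U$;
- every interval of length at least $\varepsilon$ has an $h$-iterate containing a critical point.

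Suppose some periodic orbit is not hyperbolic repelling. Following it in $U$, we find a point $p$ on it and a composition $G$ of branches with $G(p)=p$. We regard $G$ as an iterate of $h$ minus an integer. No critical point is periodic, so after replacing $G$ by $G^2$ we have $0<G'(p)\le1$. Also $SG(p)<0$.

More generally, $SG<0$ on any interval $J\ni p$ such that $G(J)\subset J$ and $G'>0$ on $J$. Indeed, no $h$-iterate of $J$ contains a critical point. So all these iterates are shorter than $\varepsilon$, and each branch composing $G$ is applied within the neighbourhood chosen above.

We finish with Singer's argument. Since $SG(p)<0$, the point $p$ attracts on at least one side, say the right. Let $u>p$ be the first point with $G'(u)=0$ or $G(u)=u$.

If $G'(u)=0$, the orbit of $u$ meets a critical point. That orbit is either periodic or infinite, decreasing to $p$ under $G$. Both cases contradict the hypothesis. Hence $G(u)=u$ and $G'(u)\ge1$.

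If $G'(p)=1$, put $u'=p$. Otherwise construct $u'<p$ in the same way. Then $G$ maps $J=[u',u]$ onto itself, $SG<0$ on $J$, and $G'\ge1$ at both endpoints. The minimum principle gives $G'>1$ in the interior of $J$. This is impossible. ∎

### Admissible parameters near the threshold

**Proposition 8.** *There are $K_*>K_c$, arbitrarily close to $K_c$, for which some $a^*$ is admissible and $h_{a^*,K_*}$ is spreading.*

*Proof.* Fix an irrational $\rho_0$. By continuity of $\rho^+$ and compactness, there is $\varepsilon>0$ such that $(a,K)$ lies in one of the neighbourhoods given by Lemma 7 whenever
$$K_c<K\le K_c+\varepsilon,\qquad|\rho^+(a,K)-\rho_0|\le\varepsilon .$$

*Choice of parameters.* Take any $K_1\in(K_c,K_c+\varepsilon]$, and choose $a_1$ with $\rho^+(a_1,K_1)=\rho_0$. By Lemma 5 there are rationals $\tau^\pm=p^\pm/q^\pm$ with
$$\max\{\rho^-(a_1,K_1),\ \rho_0-\varepsilon\}<\tau^-<\tau^+<\rho_0 .$$
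For $K\in[K_c,K_1]$, let $a^\pm(K)$ solve
$$(h^\pm_{a,K})^{q^\pm}(d^\pm)=d^\pm+p^\pm .$$
The left side is jointly continuous and increases in $a$ at rate at least one. So the solution is unique and continuous in $K$. At $a=a^\pm(K)$ we have $\rho^\pm=\tau^\pm$.

At $K_c$ the two monotone maps coincide, so $a^-(K_c)<a^+(K_c)$. At $K_1$, monotonicity of the rotation numbers gives $a^+(K_1)<a_1<a^-(K_1)$. Hence
$$a^+(K_*)=a^-(K_*)=:a^*$$
for some $K_*\in(K_c,K_1)$. Put $h=h_{a^*,K_*}$.

*Admissibility.* The map $h^+$ is injective on the cycle of $d^+$ and constant on $[c^+,d^+]$. So this cycle avoids $[c^+,d^+)$. It is therefore a cycle of $h$ along which $h'>0$, and it contains $h(c^+)=h(d^+)$. In the same way, $h(c^-)$ lies on a cycle along which $h'>0$.

This proves (A1). By Lemma 7 all cycles are hyperbolic repelling, so (F2) gives (A2). The critical values move with velocity $1$ in $a$. By (1), the continuations of the two cycles move with negative velocity. This proves (A3).

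*Spreading.* Let $J$ be a nondegenerate interval. By (F1), some iterate of $J$ contains a critical point in its interior. Suppose it is $c^+$; the other case is symmetric.

The next iterate contains a short interval $J'$ with right endpoint $v=h(c^+)$. The orbit of $v$ stays in the open increasing lap. As long as the iterates of $J'$ have no critical point in their interior, they stay in the closure of that lap, and their right endpoints follow the orbit of $v$.

By (F1), some first iterate of $J'$ has a critical point in its interior. It must then contain $c^-$ modulo one, since that is the nearest critical point to the left of its right endpoint.

So $J$ contains preimages of both $c^+$ and $c^-$. Their rotation numbers are $\tau^+$ and $\tau^-$, which differ. Hence $|h^j(J)|\to\infty$. ∎

### Proof of (c)

Lemma 1 and Propositions 2 and 8 give $K_*\in\mathcal K$. We show that $K_*$ is an interior point.

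Otherwise there are $K_j\to K_*$ and families with data $(\Phi,\delta,K_j)$ in which large strange attractors are not prevalent. For the $j$th family, there are then arbitrarily large $n$ such that the parameters $a\in[a^*-\frac12,a^*+\frac12]$ with a large strange attractor have inner measure less than $1/j$.

Choose such an $n=n_j$ so large that all errors in Lemma 1 are less than $1/j$. The resulting maps, indexed by $j$, form a rank-one sequence whose limit is the one for $K_*$. This contradicts Proposition 2.

So $K_*$ is an interior point of $\mathcal K$. With (a), this gives $\inf\mathcal K=K_c$. ∎

### Proof of (d)

Hypothesis (H) is not needed here. For $\psi$ Morse and $K$ large, there is an admissible $a^*$ with $e^\gamma>2$ in (A2); see [WY2] and [R1, §8]. By Proposition 2, it suffices to show that $h=h_{a^*}$ is spreading.

Suppose no iterate of a nondegenerate interval $J$ contains a whole lap. Then $h^j|J$ has at most $2^j$ monotone pieces, each with image of length at most two. So $\int_J|(h^j)'|\le2^{j+1}$.

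Fix $\Lambda\in(2,e^\gamma)$. By Borel–Cantelli, almost every $x\in J$ satisfies $|(h^j)'(x)|<\Lambda^j$ for all large $j$. But (A2) gives the opposite inequality infinitely often whenever the orbit of $x$ misses $C$, which excludes only countably many points. This is a contradiction.

So some iterate of $J$ contains a lap. For large $K$, the image of each lap has length at least one, and $\operatorname{osc}(h-\mathrm{id})\ge3$. By (2), the lengths of the iterates tend to infinity. ∎

**Remaining questions.** The theorem does not decide what happens at $K=K_c$ or at the exceptional values in (b). Nor does it decide whether, under (H), $\mathcal K$ contains a whole interval $(K_c,K_c+\varepsilon)$.

## References

- [ALM] Ll. Alsedà, J. Llibre, M. Misiurewicz, *Combinatorial Dynamics and Entropy in Dimension One*, 2nd ed., World Scientific, 2000.
- [B] P. Boyland, Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals, *Comm. Math. Phys.* 106 (1986).
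- [BC] M. Benedicks, L. Carleson, The dynamics of the Hénon map, *Ann. of Math.* 133 (1991).
- [BP] L. Barreira, Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press, 2007.
- [DRV] L. J. Díaz, J. Rocha, M. Viana, Strange attractors in saddle-node cycles: prevalence and globality, *Invent. Math.* 125 (1996).
- [EFG] G. Estevez, E. de Faria, P. Guarino, Beau bounds for multicritical circle maps, arXiv:1611.00722.
- [L] F. Ledrappier, Propriétés ergodiques des mesures de Sinaï, *Publ. Math. IHÉS* 59 (1984).
- [LY] F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms I, *Ann. of Math.* 122 (1985).
- [MMS] M. Martens, W. de Melo, S. van Strien, Julia–Fatou–Sullivan theory for real one-dimensional dynamics, *Acta Math.* 168 (1992).
- [MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
- [NPT] S. Newhouse, J. Palis, F. Takens, Bifurcations and stability of families of diffeomorphisms, *Publ. Math. IHÉS* 57 (1983).
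- [PT] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.
- [R1] A. Rodrigues, "Large" strange attractors in the unfolding of a heteroclinic attractor, arXiv:2111.02556.
- [R2] A. Rodrigues, Unfolding a Bykov attractor: from an attracting torus to strange attractors, arXiv:1911.09380.
- [R3] A. Rodrigues, The Bosch and Simó conjecture on the Shilnikov–Hopf bifurcation, arXiv:2608.13021.
- [RC] A. Rodrigues, M. L. Castro, Abundance of infinite switching, arXiv:2208.02085.
- [RRTU] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, Uniqueness of SRB measures for transitive diffeomorphisms on surfaces, *Comm. Math. Phys.* 306 (2011).
- [WO] Q. Wang, W. Ott, Dissipative homoclinic loops of two-dimensional maps and strange attractors with one direction of instability, *Comm. Pure Appl. Math.* 64 (2011); preprint version arXiv:0802.4283.
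- [WY1] Q. Wang, L.-S. Young, Strange attractors with one direction of instability, *Comm. Math. Phys.* 218 (2001); preprint version arXiv:math/9909012.
- [WY2] Q. Wang, L.-S. Young, From invariant curves to strange attractors, *Comm. Math. Phys.* 225 (2002).
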